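# Sharp high-energy bounds on wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann, Cadamuro and Lechner proved that resolvent decay of order $|\lambda|^{-\beta}$, $0<\beta<1$, makes $(W_\pm-P_1^{ac}P_0^{ac})\langle H_0\rangle^\beta$ bounded for smooth scattering systems. We improve this in three ways. First, we bound $W_\pm-1$ on an arbitrary set of energies by the sandwiched free resolvent on that set alone, with the best possible constant. Second, we extend their theorem to all Muckenhoupt $A_2$ weights and to unbounded perturbations, without assuming a limiting absorption principle. Third, we find the optimal weight for every monotone doubling decay rate. At the endpoint $\beta=1$ their conclusion fails, and the optimal weight is $|\lambda|/\log\log|\lambda|$.

## 1. Introduction

### 1.1. Previous results

Let $H_0,H_1$ be self-adjoint operators on a separable Hilbert space $\mathcal H$. Denote their resolvents by $R_j(z)=(H_j-z)^{-1}$, their spectral measures by $E_j$, and their absolutely continuous projections by $P_j^{ac}$. We write $E_j^{ac}(\Delta)=E_j(\Delta)P_j^{ac}$ and $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. Inner products are linear in the second argument. The wave operators are
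$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_1}e^{-itH_0}P_0^{ac}.$$

For a continuous real function $f$, Bostelmann, Cadamuro and Lechner [BCL] call $(H_1,H_0)$ *$f$-bounded* if both operators $(W_\pm-P_1^{ac}P_0^{ac})f(H_0)$ are bounded. The pair is *mutually $f$-bounded* if this also holds with $H_0,H_1$ exchanged.

They work with *smooth scattering systems*. Here $X\subset\mathcal H\subset X^*$ is a Gelfand triple, and both resolvents extend locally Hölder continuously in $\mathcal B(X,X^*)$ from each half-plane to an open subset of $\mathbb R$ of full measure. The perturbation $V=H_1-H_0\in\mathcal B(X^*,X)$ factors as $V_1^*V_0$, with $V_0,V_1$ bounded from $X^*$ to a Hilbert space. Their main theorem is the following.

**Theorem [BCL].** *If a smooth scattering system satisfies $\|R_0(\lambda\pm i0)\|_{X,X^*}=O(|\lambda|^{-\beta})$ with $0<\beta<1$, then it is mutually $\langle\lambda\rangle^\beta$-bounded.*

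To my knowledge this has remained the best general result of its kind. There are also three related results.

* Kato's theory of smooth perturbations [K] bounds $\|W_\pm-1\|$ using smoothness constants for both operators at all energies. Applied locally, the same argument controls the compression $E_1(\Delta)(W_\pm-1)E_0(\Delta)$.
* The spectrum of the scattering matrix, which acts at a single energy, is controlled by the sandwiched resolvent at that energy [P]. The operator $W_\pm-1$ mixes different energies.
* Aleksandrov and Peller [AP] found a sharp iterated logarithm in the estimate of $\||A|-|B|\|$ by $\|A-B\|$. The iterated logarithm below has the same origin, namely triangular truncation across dyadic scales.

### 1.2. Setting

Assume that $H_0,H_1$ have the same form domain $\mathcal Q=\operatorname{Dom}|H_j|^{1/2}$ and that, as maps $\mathcal Q\to\mathcal Q^*$,
$$H_1=H_0+V,\qquad V=G^*JG .$$
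Here $G$ is bounded from $\mathcal Q$ to a Hilbert space $\mathcal K$, and $J=J^*=J^{-1}$ acts on $\mathcal K$. The usual choice is $G=|V|^{1/2}$ and $J=\operatorname{sgn}V$, with $\operatorname{sgn}0=1$. Put
$$T_j(z)=GR_j(z)G^*,\qquad \tau_j(\lambda)=\limsup_{\varepsilon\downarrow0}\|T_j(\lambda+i\varepsilon)\|,\qquad T=T_0,\quad\tau=\tau_0 .$$
We do not assume that boundary values exist.

The resolvent identity shows that $J+T(z)$ is invertible for non-real $z$, and
$$(J+T)^{-1}=J-JT_1J,\qquad T_1=(1+TJ)^{-1}T,\qquad R_1-R_0=-R_0G^*(J+T)^{-1}GR_0. \tag{1}$$
In particular, $\tau_1\le\tau/(1-\tau)$ wherever $\tau<1$. Thus the set
$$\Sigma=\{\lambda:\tau_0(\lambda)+\tau_1(\lambda)<\infty\}$$
contains $\{\tau<1\}$. The limits $W_\pm$ exist on $\operatorname{Ran}E_0^{ac}(\Sigma)$ by Lemma 5 below.

Every smooth scattering system fits this setting. Take $Gu=2^{-1/2}(V_0u,V_1u)$ and let $J$ exchange the two components. With $c=\|G\|_{X^*\to\mathcal K}$, we have
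$$\tau_j(\lambda)\le c^2\|R_j(\lambda+i0)\|_{X,X^*}\quad\text{a.e.} \tag{2}$$
Indeed, by the bipolar theorem, $G^*$ maps the unit ball of $\mathcal K$ into the $\mathcal H$-closure of the ball of radius $c$ in $X$. Moreover,
$$W_\pm-P_1^{ac}P_0^{ac}=P_1^{ac}(W_\pm-1)P_0^{ac}.$$
So $f$-boundedness follows once $(W_\pm-1)f(H_0)E_0^{ac}(\{|\lambda|\ge\Lambda\})$ is bounded for some $\Lambda$.

### 1.3. New results

**Theorem 1 (sharp local inequality).** *Let $\Delta\subset\mathbb R$ be a Borel set with $r:=\operatorname{ess\,sup}_\Delta\tau<1/\sqrt2$. Then*
$$\|(W_\pm-1)E_0^{ac}(\Delta)\|\le 2r .$$
*For every $r\in(0,1/\sqrt2)$, equality holds for some rank-one perturbation and some half-line $\Delta$.*

Nothing is assumed about energies outside $\Delta$. I do not know whether the threshold $1/\sqrt2$ is necessary; it plays no role at high energy.

Recall that a weight $f$ on $\mathbb R$ belongs to $A_2$ if $\sup_I|I|^{-2}\int_If\int_If^{-1}<\infty$, where $I$ runs over bounded intervals.

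**Theorem 2 ($A_2$ weights).** *For each $f\in A_2$ there is a constant $C_f$, depending only on $f$, such that*
$$\|(W_\pm-1)f(H_0)E_0^{ac}(\Delta)\|\le\frac{C_f}{1-r}\operatorname*{ess\,sup}_\Delta f\tau$$
*for every Borel set $\Delta$ with $r:=\operatorname{ess\,sup}_\Delta\tau<1$. If $\Sigma$ has full measure, then, without any smallness assumption,*
$$\|(W_\pm-1)f(H_0)P_0^{ac}\|\le(2C_f+4)\operatorname*{ess\,sup}_{\mathbb R}f\tau. \tag{3}$$
*For $f=\langle\lambda\rangle^\beta$ and $f=|\lambda|^\beta$ with $|\beta|<1$, one can take $C_f=2/\sqrt{\cos(\pi\beta/2)}$.*

By (2) and the bound $\tau_1\le\tau/(1-\tau)$, this contains the theorem of [BCL] quoted above.

To reach the endpoint, call $\rho:[0,\infty)\to(0,\infty)$ a *rate* if it is continuous, nonincreasing, tends to zero, and satisfies $\rho(t)\le C\rho(2t)$. Define
$$F_\rho(\lambda)=\min\left\{\frac1{\rho(|\lambda|)},\ \frac{\langle\lambda\rangle}{\log\log(e^e+|\lambda|)}\right\}.$$

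**Theorem 3 (the optimal weight).** *Let $\rho$ be a rate.*

**(a)** *Suppose that $V$ is bounded on $\mathcal H$ and that $\tau(\lambda)\le C\rho(|\lambda|)$ for a.e. large $|\lambda|$. Then*
$$(W_\pm-1)F_\rho(H_0)E_0^{ac}(\{|\lambda|\ge\Lambda\})$$
*is bounded for large $\Lambda$, and the same holds with $H_0,H_1$ exchanged. In particular, every smooth scattering system with*
$$\|R_0(\lambda\pm i0)\|_{X,X^*}=O(\rho(|\lambda|)) \tag{4}$$
*is mutually $F_\rho$-bounded.*

**(b)** *One always has*
$$\|G\|_{\mathcal H\to\mathcal K}^2\le8\pi\liminf_{t\to\infty}\Big(t\operatorname*{ess\,sup}_{[t,2t]}\tau\Big).$$
*Thus $V$ is automatically bounded if $\tau=O(1/|\lambda|)$. If $\tau=O(\rho(|\lambda|))$ and $\liminf_{t\to\infty} t\rho(t)=0$, then $V=0$.*

**(c)** *If $\liminf_{t\to\infty} t\rho(t)>0$, there is a smooth scattering system satisfying (4), with $H_0,H_1$ purely absolutely continuous, that has the following properties.*

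1. *It is not $f$-bounded for any continuous $f$ with $|f(\lambda)|/F_\rho(\lambda)\to\infty$ as $\lambda\to+\infty$.*
2. *If $f$ is continuous and even, and $|f(\lambda)|/\lambda$ is monotone for large $\lambda$, then it is $f$-bounded if and only if $f=O(F_\rho)$.*

*For $\rho(t)=\langle t\rangle^{-1}$, one can take $H_0=\sinh(-i\,d/dx)$ on $L^2(\mathbb R)$ and $V=\nu\mathbf 1_{[0,1]}(x)$ with small $\nu>0$.*

For power laws, the picture is therefore complete:

| Resolvent decay $\lambda^{-\beta}$ | Optimal weight |
|---|---|
| $0<\beta<1$ | $\lambda^\beta$ |
| $\beta=1$ | $\lambda/\log\log\lambda$ |
| $\beta>1$ | only $V=0$ is possible |

Here is an application to unbounded potentials, which lie outside the framework of [BCL].

**Corollary 4.** *Let $H_0$ be the nonnegative Laplacian on $\mathbb R^d$, and let $V\in L^p(\mathbb R^d)$ be real. Assume either $d=p=1$, or $d\ge2$ and $d/2<p\le(d+1)/2$. Then*
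$$\|(W_\pm-1)H_0^{\,1-d/(2p)}\|\le C_{d,p}\|V\|_p.$$
*For $d=1$ and $k>\|V\|_1/\sqrt2$, also $\|(W_\pm-1)E_0([k^2,\infty))\|\le\|V\|_1/k$.*

## 2. A comparison inequality

Replacing $(H_0,H_1,J)$ by $(-H_0,-H_1,-J)$ exchanges $W_+$ and $W_-$ and replaces $\tau_j(\lambda)$ by $\tau_j(-\lambda)$. It therefore suffices to treat $W_+$. In this section $z=\lambda+i\varepsilon$ with $\varepsilon>0$. We write $\psi_t=e^{-itH_0}\psi$ and $W(t)=e^{itH_1}e^{-itH_0}$.

Consider the contractions $W^\varepsilon=2\varepsilon\int_0^\infty e^{-2\varepsilon t}W(t)\,dt$. Since $R_j(z)=i\int_0^\infty e^{itz}e^{-itH_j}dt$, Plancherel's theorem gives
$$\langle\phi,(W^\varepsilon-1)\psi\rangle=\frac\varepsilon\pi\int\langle(R_1(z)-R_0(z))\phi,R_0(z)\psi\rangle\,d\lambda. \tag{5}$$
We also have
$$\langle x,\operatorname{Im}T(z)\,x\rangle=\varepsilon\|R_0(z)G^*x\|^2\ge0. \tag{6}$$
By (1) and (6),
$$q_\phi^\varepsilon(\lambda):=\frac\varepsilon\pi\|(R_1(z)-R_0(z))\phi\|^2=\frac1\pi\big\|(\operatorname{Im}T(z))^{1/2}(J+T(z))^{-1}GR_0(z)\phi\big\|^2. \tag{7}$$
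The first expression shows that $\int q^\varepsilon_\phi\,d\lambda\le4\|\phi\|^2$.

For $\psi\in\operatorname{Ran}P_0^{ac}$, let $\mu_\psi$ be the density of $\langle\psi,E_0(\cdot)\psi\rangle$. The function $\frac\varepsilon\pi\|R_0(z)\psi\|^2$ is the Poisson integral of $\mu_\psi$. It converges to $\mu_\psi$ almost everywhere and in $L^1$, so its square root converges to $\mu_\psi^{1/2}$ in $L^2$.

Fix a weak operator limit point $\Omega$ of $W^\varepsilon$ as $\varepsilon\downarrow0$. Then (5) gives
$$|\langle\phi,(\Omega-1)\psi\rangle|\le\limsup_{\varepsilon\downarrow0}\int(q_\phi^\varepsilon\,\mu_\psi)^{1/2}\,d\lambda. \tag{8}$$

The next lemma is a variant of the classical stationary existence theorems [Y, Ch. 5]. We include a proof because we do not assume boundary values.

**Lemma 5.** *If $\psi\in\operatorname{Ran}E_0^{ac}(\Sigma)$, then $W(t)\psi\to\Omega\psi$ as $t\to+\infty$.*

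*Proof.* The compact sets
$$K_n=\{\lambda\in[-n,n]:\|T_0(z)\|+\|T_1(z)\|\le n\text{ for }0<\varepsilon\le1/n\}$$
increase to $\Sigma$. So we may assume $\psi\in\operatorname{Ran}E_0^{ac}(K_n)$.

The operator $A=GE_0^{ac}(K_n)$ is bounded, and (6) gives $\mu_{A^*x}\le n\|x\|^2/\pi$ almost everywhere. Hence $\|AE_0(I)\|^2\le n|I|/\pi$ for all intervals $I$. By Kato's characterisation of smoothness [RS, Thm. XIII.25], this implies $\int\|G\psi_s\|^2ds<\infty$.

Apply (8) with both vectors equal to $\psi_t$, and note that $\mu_{\psi_t}=\mu_\psi$. By (1) and (7), we have $q_{\psi_t}^\varepsilon\le C_n\|GR_0(z)\psi_t\|^2$ on $K_n$ for $\varepsilon\le1/n$. Cauchy–Schwarz and Plancherel give
$$|\langle\psi_t,(\Omega-1)\psi_t\rangle|^2\le2\pi C_n\|\psi\|^2\int_t^\infty\|G\psi_s\|^2ds\longrightarrow0.$$

For fixed $s$, we have $\|e^{isH_1}W^\varepsilon e^{-isH_0}-W^\varepsilon\|=O(\varepsilon)$. Thus $\Omega$ intertwines the two unitary groups, and
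$$\langle W(t)\psi,\Omega\psi\rangle=\langle\psi_t,\Omega\psi_t\rangle\to\|\psi\|^2.$$
Since $\|\Omega\psi\|\le\|\psi\|=\|W(t)\psi\|$, the claim follows. ∎

Now let $B$ be a holomorphic $\mathcal B(\mathcal K)$-valued function on the upper half-plane with
$$\operatorname{Im}B(z)=\gamma(z)\,1_{\mathcal K},\qquad\gamma(z)>0. \tag{9}$$
By (6), $B(z)+T(z)$ is invertible.

The following lemma is an energy-dependent form of a known fact: the square root of a dissipative term is smooth for the dissipative operator (compare Mourre's quadratic estimate [M], and [R]). Formally, the dissipative operator here is $H_0+G^*B(z)^{-1}G$.

**Lemma 6.** *For $\phi\in\mathcal H$, put $w(z)=(B(z)+T(z))^{-1}GR_0(z)\phi$. Then, for every $\varepsilon>0$,*
$$\int\gamma(z)\|w(z)\|^2d\lambda\le\pi\|\phi\|^2.$$

*Proof.* Let $\chi=R_0(z)(\phi-G^*w)\in\mathcal Q$. Then $G\chi=Bw$ and $\phi=(H_0-z)\chi+G^*w$. Hence the holomorphic function $\Phi(z)=\langle\phi,\chi(z)\rangle$ satisfies
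$$\operatorname{Im}\Phi(z)=\varepsilon\|\chi\|^2+\gamma\|w\|^2.$$
This gives $\varepsilon\|\chi\|^2\le\|\phi\|\|\chi\|$, and so $|\Phi(z)|\le\|\phi\|^2/\varepsilon$. By the Herglotz representation, $\Phi$ is the Cauchy transform of a positive measure of mass at most $\|\phi\|^2$. Therefore $\int\operatorname{Im}\Phi(z)\,d\lambda\le\pi\|\phi\|^2$. ∎

**Proposition 7.** *For $B$ as in (9), set*
$$M_\varepsilon(\lambda)=\gamma(z)^{-1/2}\big\|(\operatorname{Im}T(z))^{1/2}(J+T(z))^{-1}(B(z)+T(z))\big\|,\qquad M=\limsup_{\varepsilon\downarrow0}M_\varepsilon.$$
*Then, for all $\psi\in\operatorname{Ran}E_0^{ac}(\Sigma)$,*
$$\|(W_+-1)\psi\|^2\le\int M^2\mu_\psi\,d\lambda.$$

*Proof.* By (7), $q_\phi^\varepsilon\le\pi^{-1}M_\varepsilon^2\gamma\|w\|^2$. Thus (8), Cauchy–Schwarz and Lemmas 5 and 6 give
$$\|(W_+-1)\psi\|^2\le\limsup_{\varepsilon\downarrow0}\int M_\varepsilon^2\mu_\psi\,d\lambda.$$
Apply this to $E_0(K_n')\psi$, where $K_n'=\{\lambda:M_\varepsilon(\lambda)\le n\text{ for all }\varepsilon\le1/n\}$. The reverse Fatou lemma bounds the right side by $\int M^2\mu_\psi$. If that integral is finite, then $E_0(K_n')\psi\to\psi$, which proves the claim. ∎

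Theorems 1 and 2 come from two choices of $B$.

## 3. The local inequality

**Lemma 8.** *Let $0<r\le1/\sqrt2$, $\sigma=\sqrt{1-r^2}$ and $U=rJ+i\sigma$. If $Z$ is a contraction on $\mathcal K$ with $Y=\operatorname{Im}Z\ge0$, then*
$$\|Y^{1/2}(J+rZ)^{-1}(U+Z)\|^2\le4\sigma.$$

*Proof.* We estimate the adjoint. Given $\eta\in\mathcal K$, define $\xi$ by $(J+rZ^*)\xi=Y^{1/2}\eta$. We must show that $\|(U^*+Z^*)\xi\|^2\le4\sigma\|\eta\|^2$.

Since $U$ is unitary, we can write $Z^*=-U\Gamma$ with $\Gamma$ a contraction. Put $\xi'=iJ\xi$ and $\zeta=(\sigma J-ir)\xi$. Then $\|\xi'\|=\|\xi\|$, and $J^2=1$ gives
$$\operatorname{Re}\langle\zeta,J\xi\rangle=\sigma\|\xi\|^2,\qquad U^*\zeta=-\xi',$$
$$2r\xi-i\zeta=r\xi-\sigma\xi',\qquad-(U^*)^2\xi=(\sigma^2-r^2)\xi+2r\sigma\xi'.$$

Expanding $\|\eta-Y^{1/2}\zeta\|^2\ge0$ and using $Y=\operatorname{Re}(iZ^*)$, we get
$$\begin{aligned}\|\eta\|^2&\ge2\operatorname{Re}\langle\zeta,(J+rZ^*)\xi\rangle-\operatorname{Re}\langle\zeta,iZ^*\zeta\rangle\\
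&=2\sigma\|\xi\|^2+\operatorname{Re}\langle\xi',\Gamma(r\xi-\sigma\xi')\rangle\\
&\ge\sigma\|\xi\|^2+r\operatorname{Re}\langle\xi',\Gamma\xi\rangle.\end{aligned}$$
On the other hand, because $\sigma^2\ge r^2$,
$$\begin{aligned}\|(U^*+Z^*)\xi\|^2&\le2\|\xi\|^2-2\operatorname{Re}\langle(U^*)^2\xi,\Gamma\xi\rangle\\
&\le2\|\xi\|^2+2(\sigma^2-r^2)\|\xi\|^2+4r\sigma\operatorname{Re}\langle\xi',\Gamma\xi\rangle\\
&=4\sigma\big(\sigma\|\xi\|^2+r\operatorname{Re}\langle\xi',\Gamma\xi\rangle\big).\end{aligned}$$
Comparing the two estimates proves the lemma. ∎

**Proof of the inequality in Theorem 1.** It suffices to prove the bound $2r$ for every $r$ with $\operatorname{ess\,sup}_\Delta\tau<r\le1/\sqrt2$. Take the constant function $B=rU$, so that $\gamma=r\sigma$. For a.e. $\lambda\in\Delta$ and all sufficiently small $\varepsilon$, Lemma 8 applies to $Z=T(\lambda+i\varepsilon)/r$. It gives
$$M_\varepsilon(\lambda)\le(r\sigma)^{-1/2}\,r^{3/2}\cdot2\sigma^{1/2}=2r.$$
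Proposition 7 completes the proof. ∎

The case of equality is treated in Section 6.1.

## 4. Weighted bounds

**Proof of Theorem 2.** First suppose that $f(\lambda)=|\kappa(\lambda+i0)|$ almost everywhere, where $\kappa$ is holomorphic and zero-free in the upper half-plane, with $|\arg\kappa|\le\theta<\pi/2$.

Take a finite $b>\operatorname{ess\,sup}_\Delta f\tau$; if there is none, there is nothing to prove. Let $B(z)=ib/\kappa(z)$. Then $\gamma\ge|B|\cos\theta$, and $|B(\lambda+i0)|=b/f\ge\tau$ a.e. on $\Delta$. Hence, a.e. on $\Delta$,
$$M\le\frac{\tau^{1/2}\,(b/f+\tau)}{(1-r)\,(b\cos\theta/f)^{1/2}}\le\frac{2b}{(1-r)\sqrt{\cos\theta}}\cdot\frac1f.$$
Apply Proposition 7 to $f(H_0)\psi$, where $\psi\in\operatorname{Dom}f(H_0)\cap\operatorname{Ran}E_0^{ac}(\Delta)$. This proves the first assertion with $C_f=2/\sqrt{\cos\theta}$. The choices $\kappa=(1-iz)^\beta$ and $\kappa=(-iz)^\beta$ give the stated constants for powers.

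For general $f\in A_2$, we use the theorems of Helson–Szegő and Hunt–Muckenhoupt–Wheeden [G, Ch. IV §3, Ch. VI §6]. They give $\log f=u+\tilde v$, where $u,v$ are real and bounded, $\|v\|_\infty<\pi/2$, and $\tilde v$ is the conjugate function of $v$. Extend $v$ and $\tilde v$ harmonically and put $\kappa=\exp(\tilde v-iv)$. Then $|\arg\kappa|\le\|v\|_\infty$, and $|\kappa(\lambda+i0)|$ is comparable to $f$. So the previous case applies.

For (3), split the line into $\{\tau\le1/2\}$ and $\{\tau>1/2\}$. On the first set use the bound just proved. On the second, use $f\le2\operatorname{ess\,sup}f\tau$ and $\|W_\pm-1\|\le2$. ∎

**Proof of Corollary 4.** The potential is infinitesimally form bounded, so we can take $\mathcal Q=H^1(\mathbb R^d)$ and $G=|V|^{1/2}$. For multiplication operators $g_1,g_2$ and $z\notin[0,\infty)$,
$$\|g_1R_0(z)g_2\|\le C|z|^{d/(2p)-1}\|g_1\|_{2p}\|g_2\|_{2p}. \tag{10}$$
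For $d\ge2$ this is the uniform Sobolev inequality of [KRS] combined with Hölder's inequality; see [F] for $d=2$. For $d=1$ it holds with $C=1/2$, since the resolvent kernel is bounded by $\frac12|z|^{-1/2}$.

For bounded, compactly supported $G$, it is classical that $T(z)$ is compact and extends norm-continuously from the upper half-plane to $\mathbb R\setminus\{0\}$. By (10) and approximation, the same holds for all $G\in L^{2p}$. The analytic Fredholm alternative [Y, §1.8] then shows that $J+T(\lambda+i0)$ is invertible for a.e. $\lambda$. Thus $\Sigma$ has full measure.

The first claim is now (3) with $f=|\lambda|^{1-d/(2p)}$. The second is Theorem 1. ∎

## 5. Proof of Theorem 3(a) and (b)

Let $k_m=2^{2^m}$ for $m\ge0$, and put $\omega_k=2^{-m}$ for $k_m\le k<k_{m+1}$. Thus $1/\log_2k\le\omega_k\le1$ for all $k\ge2$.

We repeatedly use the following fact. If the terms of a sum of operators have mutually orthogonal ranges and mutually orthogonal initial spaces, then the norm of the sum is the supremum of their norms. We call such a sum *block diagonal*.

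**Lemma 9.** *Let $L_2\le L_3\le\cdots$ be orthogonal projections, let $Q_2,Q_3,\dots$ be mutually orthogonal projections, and let $V$ be bounded. For every finite set $S\subset\{2,3,\dots\}$,*
$$\Big\|\sum_{k\in S}\omega_kL_kVQ_k\Big\|\le4\|V\|.$$

*Proof.* All sums over $k$ are restricted to $S$. We first recall the logarithmic bound for triangular truncation [KP], proved by the Rademacher–Menshov bisection:
$$\Big\|\sum_kL_kVQ_k\Big\|\le n\|V\|\qquad\text{if }|S|<2^n. \tag{11}$$
For $n=0$ the sum is empty. Otherwise, let $l$ be a median of $S$ and write the sum as
$$L_lV\sum_{k\ge l}Q_k+\Big[\sum_{k<l}L_kVQ_k+\sum_{k>l}(L_k-L_l)VQ_k\Big].$$
The first term has norm at most $\|V\|$. The bracket is a block diagonal sum of two operators of the original form, each with fewer than $2^{n-1}$ terms. Induction gives (11).

Now write the weighted sum as
$$\sum_m2^{-m}L_{k_m}V\sum_{k_m\le k<k_{m+1}}Q_k\;+\;\sum_m2^{-m}\sum_{k_m\le k<k_{m+1}}(L_k-L_{k_m})VQ_k.$$
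The first part has norm at most $2\|V\|$. The second is block diagonal in $m$, and by (11) each block has norm at most $2^{-m}2^{m+1}\|V\|=2\|V\|$. ∎

**Proof of (a).** Let $\Delta_0=(-2,2)$ and $\Delta_k=\{2^k\le|\lambda|<2^{k+1}\}$ for $k\ge1$. Put
$$P_k=E_0(\Delta_k),\qquad Q_k=E_1(\Delta_k),\qquad L_k=P_0+\dots+P_{k-2}.$$
Choose $k_*\ge2$ so that $\tau\le C\rho(2^k)\le1/2$ a.e. on $\Delta_k$ for all $k\ge k_*$. Set
$$\Pi=E_0^{ac}(\{|\lambda|\ge2^{k_*}\}),\qquad W=W_\pm\Pi,\qquad A=W-\Pi,\qquad f_k=\min\{1/\rho(2^k),\,2^k\omega_k\}.$$
Since $\rho$ is doubling, $F_\rho\le C'f_k$ on $\Delta_k$. It therefore suffices to bound $\sum_{k=k_*}^nf_kAP_k$ uniformly in $n$. We insert $1=\sum_jP_j$ on the left and distinguish three ranges of $j-k$.

*The terms $|j-k|\le1$.* By Theorem 1, $f_k\|AP_k\|\le2C$. For each fixed value of $j-k$ the sum is block diagonal. These terms contribute at most $6C$.

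For $j\ne k$, the intertwining property gives $P_jAP_k=P_jQ_kW$. Moreover,
$$P_jQ_kH_1-H_0P_jQ_k=P_jVQ_k. \tag{12}$$
Suppose $|j-k|\ge2$, and let $l=\max(j,k)$. One term on the left of (12) has norm at least $2^l\|P_jQ_k\|$, and the other has norm at most $2^{l-1}\|P_jQ_k\|$. This gives the Davis–Kahan type bound
$$\|P_jQ_k\|\le2^{1-\max(j,k)}\|V\|. \tag{13}$$

*The terms $j=k+d$ with $d\ge2$.* Since $f_k\le2^k$, the block diagonal sum $\sum_kf_kP_{k+d}Q_k$ has norm at most $2^{1-d}\|V\|$ by (13). These terms contribute at most $\|V\|$.

*The terms $j\le k-2$.* We must bound $\sum_kf_kL_kQ_k$. Define $Q_kH_1^{-1}$ by the functional calculus; its norm is at most $2^{-k}$. By (12),
$$\sum_kf_kL_kQ_k=\Big(\sum_k\omega_kL_kVQ_k\Big)\Big(\sum_k\frac{f_k}{\omega_k}Q_kH_1^{-1}\Big)+\sum_{d\ge2}\ \sum_{k\ge d}f_kH_0P_{k-d}Q_kH_1^{-1}.$$
In the product, the first factor has norm at most $4\|V\|$ by Lemma 9, and the second is a contraction. In the last term, the inner sum is block diagonal. By (13), its norm is at most
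$$\sup_k\ 2^k\cdot2^{k-d+1}\cdot2^{1-k}\|V\|\cdot2^{-k}=2^{2-d}\|V\|.$$
These terms therefore contribute at most $6\|V\|$.

Altogether, $\|\sum_kf_kAP_k\|\le6C+7\|V\|$. Since $\tau_1\le2\tau$ a.e. at high energy, the same proof applies to $(H_1,H_0,G,-J)$ in place of $(H_0,H_1,G,J)$. The assertion about smooth scattering systems follows from (2). ∎

**Proof of (b).** Let $\phi\in\operatorname{Ran}E_0([-L,L])$, $t>L$ and $r>\operatorname{ess\,sup}_{[t,2t]}\tau$. Use Lemma 6 with $B=ir$. For a.e. $\lambda\in[t,2t]$ and small $\varepsilon$, we have $\|GR_0(z)\phi\|\le2r\|w(z)\|$. Fatou's lemma gives
$$\int_t^{2t}\|G(H_0-\lambda)^{-1}\phi\|^2d\lambda\le4\pi r\|\phi\|^2.$$
As $\lambda\to\infty$, we have $\lambda G(H_0-\lambda)^{-1}\phi\to-G\phi$. So $t$ times the left side tends to $\frac12\|G\phi\|^2$. Such vectors $\phi$ are dense in $\mathcal Q$, and (b) follows. ∎

## 6. Sharpness

The examples in Sections 6.1 and 6.2 have the following properties:

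* $J=1$, $G$ is bounded, and $H_0$ is purely absolutely continuous;
* $\int\|G\psi_s\|^2ds\le C\|\psi\|^2$ for all $\psi$;
* $T(z)$ and $(1+T(z))^{-1}$ are bounded on $0<\operatorname{Im}z\le1/2$ and extend continuously to the real line.

In particular, $\Sigma=\mathbb R$. Define two elements of $L^2(\mathbb R;\mathcal K)$ by
$$u_\phi(\lambda)=i\int_0^\infty e^{is\lambda}G\phi_s\,ds,\qquad a_\psi(\lambda)=\frac1{2\pi}\int_{\mathbb R}e^{is\lambda}G\psi_s\,ds.$$
They are the $L^2$ limits of $GR_0(z)\phi$ and $\frac\varepsilon\pi GR_0(\bar z)R_0(z)\psi$, respectively. So (1) and (5) give the usual stationary formula
$$\langle\phi,(W_+-1)\psi\rangle=-\int\big\langle(1+T(\lambda+i0))^{-1}u_\phi(\lambda),a_\psi(\lambda)\big\rangle\,d\lambda. \tag{14}$$

Replace both vectors by $\psi_t$. We have $e^{it\lambda}a_{\psi_t}=a_\psi$, while $e^{it\lambda}u_{\psi_t}\to2\pi i\,a_\psi$ in $L^2$ as $t\to-\infty$. Hence, for every unit vector $\psi\in\operatorname{Ran}E_0(I)$,
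$$\|(W_+-1)E_0(I)\|\ge2\pi\Big|\int\big\langle(1+T(\lambda+i0))^{-1}a_\psi,a_\psi\big\rangle\,d\lambda\Big|. \tag{15}$$

### 6.1. Equality in Theorem 1

Write $r=(1+\delta^2)^{-1/2}$ with $\delta>0$. Let $H_0$ be multiplication by $\lambda$ on $L^2(\mathbb R)$, and let
$$G\psi=\langle g,\psi\rangle,\qquad g(\lambda)=\Big(\frac{\delta}{\pi(\lambda^2+\delta^2)}\Big)^{1/2}.$$
Then $T(z)=-1/(z+i\delta)$ and $a_\psi=g\psi$. On $\Delta=[1,\infty)$ we have $\sup_\Delta\tau=r$.

In (15), take $\psi$ supported in $[1,1+1/n]$ and let $n\to\infty$. This gives
$$\|(W_+-1)E_0(\Delta)\|\ge\frac{2\pi g(1)^2}{|1+T(1+i0)|}=\frac{2\delta}{1+\delta^2}\cdot\frac{\sqrt{1+\delta^2}}{\delta}=2r.$$
Complex conjugation gives the same bound for $W_-$. This completes the proof of Theorem 1. ∎

### 6.2. The endpoint example

On $L^2(\mathbb R)$, let $D=-i\,d/dx$ and $h=\sinh D$. Let $X_0$ be the Hilbert space with norm $\|\langle x\rangle^2u\|_2$.

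**The resolvent.** Write $z=\sinh k$, using the principal branch on the strip $|\operatorname{Im}z|\le1/2$. There $|\operatorname{Im}k|\le\pi/6$, the function $k(z)$ is Lipschitz, and $|\cosh k|\asymp\langle z\rangle$. The identity
$$\frac{\cosh k}{\sinh p-\sinh k}=\frac12\coth\frac{p-k}2-\frac12\tanh\frac{p+k}2$$
gives
$$(h-z)^{-1}=\frac{(D-k)^{-1}+m_k(D)}{\cosh k},\qquad m_k(p)=\frac12\coth\frac{p-k}2-\frac1{p-k}-\frac12\tanh\frac{p+k}2. \tag{16}$$

The map $k\mapsto m_k\in L^\infty(\mathbb R)$ is bounded and holomorphic on $|\operatorname{Im}k|<2$. For $\pm\operatorname{Im}k>0$, the operator $(D-k)^{-1}$ has kernel $\pm ie^{ik(x-y)}\mathbf 1_{\pm(x-y)>0}$. This kernel is bounded by $1$, and its $k$-derivative is bounded by $|x-y|$. Both bounds become square integrable after multiplication by $\langle x\rangle^{-2}\langle y\rangle^{-2}$.

Consequently $(h-z)^{-1}$ extends to a uniformly Lipschitz $\mathcal B(X_0,X_0^*)$-valued function on each closed strip $0\le\pm\operatorname{Im}z\le1/2$, and there
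$$\|(h-z)^{-1}\|_{X_0,X_0^*}\le C/\langle z\rangle. \tag{17}$$

**The perturbation.** Let $G=\sqrt\nu\,\mathbf 1_{[0,1]}$, and let $W^{(\nu)}$ denote $W_+$ for the pair $H_0=h$, $H_1=h+\nu\mathbf 1_{[0,1]}$. By (17), there is $\nu_*>0$ such that $\|T(z)\|\le1/3$ on the strips whenever $0<\nu\le\nu_*$. With $e_k(x)=(2\pi)^{-1/2}e^{ikx}$, the Fourier transform gives
$$a_\psi(\sinh k)=\frac{\hat\psi(k)}{\cosh k}\,Ge_k,\qquad\|Ge_k\|^2=\frac\nu{2\pi}. \tag{18}$$
In particular, $\int\|G\psi_s\|^2ds\le\nu\|\psi\|^2$, so (14) and (15) apply.

**Lemma 10.** *Let $0<\nu\le\nu_*$ and let $f$ be continuous.*

1. *We have $\|(W^{(\nu)}-1)f(h)\|\ge\frac\nu3\max_{[-1,1]}|f|$.*
2. *If $(W^{(\nu)}-1)f(h)$ is bounded, then for every sufficiently large real $N$ there is $\lambda_N\in[\sinh N,\sinh2N]$ with $|f(\lambda_N)|\le C\lambda_N/\log N$, where $C$ is independent of $N$.*

*Proof.* (1) We have $\|(1+T)^{-1}-1\|\le1/2$, and $\cosh k\le\sqrt2$ when $|\sinh k|\le1$. So (15) and (18) give
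$$\|(W^{(\nu)}-1)E_0(I)\|\ge\frac{\nu}{2\sqrt2}>\frac\nu3$$
for every interval $I\subset[-1,1]$ of positive length. Hence $\|(W^{(\nu)}-1)f(h)\|\ge\frac\nu3\inf_I|f|$. Now shrink $I$ to a point where $|f|$ is maximal.

(2) Fix a real $g\in C_c^\infty((1,2))$ with $\|g\|_2=1$, and define the unit vector $\phi$ by $\hat\phi(p)=N^{-1/2}g(p/N)$. We claim that
$$\langle\phi,(W^{(\nu)}-1)\langle h\rangle\phi\rangle=\frac{i\nu}{2\pi}\log N+O(1). \tag{19}$$

Since $\langle h\rangle=\cosh D$, formulas (14), (16) and (18) show that the left side equals
$$-\int\big\langle(1+T(\sinh k+i0))^{-1}(\xi_k+\eta_k),\,Ge_k\big\rangle\,\hat\phi(k)\,dk,$$
where $\xi_k=G(D-k-i0)^{-1}\phi$ and $\eta_k=Gm_k(D)\phi$.

The explicit kernel and Plancherel's theorem give $\int\|\xi_k\|^2dk\le2\pi\nu$. So $\xi_k$ contributes $O(1)$. Next, $\|\eta_k\|\le C$, and (17) gives $\|T(\sinh k+i0)\|\le Ce^{-N}$ for $k\in[N,2N]$. Replacing $(1+T)^{-1}$ by $1$ in the remaining term thus costs $O(e^{-N}\sqrt N)$. Up to $O(1)$, we are left with
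$$-\frac\nu{2\pi}\iint m_k(p)\,v(k-p)\,\hat\phi(p)\hat\phi(k)\,dp\,dk,\qquad v(q)=\int_0^1e^{iqx}dx=\frac{e^{iq}-1}{iq}.$$

For $p,k\in[N,2N]$, we have
$$m_k(p)=-\mathbf 1_{p<k}+O(\langle k-p\rangle^{-1})$$
uniformly in $N$. Since $|v(q)|\le C\langle q\rangle^{-1}$, Young's inequality shows that the error term contributes $O(1)$. The main term is
$$\frac\nu{2\pi}\int_0^Nv(q)\,c(q/N)\,dq,\qquad c(y)=\int g(p)g(p+y)\,dp.$$
Here $|c(y)-1|\le C|y|$, so replacing $c$ by $1$ costs $O(1)$. Finally, $\int_0^Nv(q)\,dq=i\log N+O(1)$. This proves (19).

The vector $\phi$ has spectral support in $[\sinh N,\sinh2N]$ with respect to $h$. Hence (19) gives, for large $N$,
$$\|(W^{(\nu)}-1)f(h)\|\ge\frac{\nu\log N}{4\pi}\ \min_{\sinh N\le\lambda\le\sinh2N}\frac{|f(\lambda)|}{\langle\lambda\rangle},$$
which proves (2). ∎

### 6.3. Proof of Theorem 3(c)

Write $\rho_n=\rho(|n|)$. On $\mathcal H=\bigoplus_{n\in\mathbb Z}L^2(\mathbb R)$, define
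$$H_0=\bigoplus_n(h+n),\qquad V=\bigoplus_n\nu\rho_n\mathbf 1_{[0,1]},\qquad\|u\|_X^2=\sum_n\rho_n^{-1}\|u_n\|_{X_0}^2.$$
Then $X$ is a Hilbert space, densely and continuously embedded in $\mathcal H$, and $\|V\|_{X^*,X}\le4\nu$.

By Section 6.2, $R_0(z)$ is uniformly Lipschitz in $\mathcal B(X,X^*)$ on both closed strips. For $\operatorname{Re}z=\lambda$, it satisfies
$$\|R_0(z)\|_{X,X^*}\le C\sup_n\frac{\rho_n}{\langle\lambda-n\rangle}\le C\max\Big\{\rho(|\lambda|/2),\frac{2\rho(0)}{\langle\lambda\rangle}\Big\}\le C'\rho(|\lambda|).$$
The middle inequality separates $|n|\ge|\lambda|/2$ from $|n|<|\lambda|/2$. The last uses doubling and $\liminf t\rho(t)>0$.

Choose $\nu>0$ so small that $\nu\rho(0)\le\nu_*$ and $\|VR_0(z)\|_{X,X}\le1/2$ on the strips. Then $R_1=R_0(1+VR_0)^{-1}$ is also bounded and Lipschitz there. We have therefore constructed a smooth scattering system satisfying (4). Both operators are purely absolutely continuous, because every vector in the dense subspace $X$ has a spectral measure with bounded Poisson integral.

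Suppose that the pair is $f$-bounded. Since $W_+=\bigoplus_nW^{(\nu\rho_n)}$, we have
$$\sup_n\|(W^{(\nu\rho_n)}-1)f(h+n)\|<\infty.$$
Given $\lambda$, choose $n$ with $|\lambda-n|\le1$ and $|n|\le|\lambda|$. Lemma 10(1) gives
$$|f(\lambda)|\le C/\rho_n\le C/\rho(|\lambda|). \tag{20}$$
Lemma 10(2), applied to the summand $n=0$, gives points $\lambda_N\in[\sinh N,\sinh2N]$ with
$$|f(\lambda_N)|/\lambda_N\le C/\log N. \tag{21}$$

Since $\log\log\lambda_N\sim\log N$, the bounds (20) and (21) imply $|f(\lambda_N)|\le CF_\rho(\lambda_N)$. This proves property 1.

Now let $f$ be as in property 2. If $|f(\lambda)|/\lambda$ is eventually nondecreasing, then (21) forces $f$ to vanish for large $\lambda$. If it is eventually nonincreasing, then (21) gives
$$|f(\lambda)|/\lambda\le C/\log N\qquad\text{at }\lambda=\sinh2N$$
for all large real $N$. In both cases $f(\lambda)=O(\lambda/\log\log\lambda)$ as $\lambda\to+\infty$. Together with (20) and evenness, this gives $f=O(F_\rho)$. The converse is part (a).

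Finally, for $\rho(t)=\langle t\rangle^{-1}$ we have $F_\rho(\lambda)=\langle\lambda\rangle/\log\log(e^e+|\lambda|)$, so (20) is not needed. The argument then applies to the single summand $n=0$. ∎
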